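\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{diamond}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\res}{\upharpoonright}

\title{The Erd\H{o}s--Neumann-Lara problem and large digirth\\ in uncountably chromatic graphs and digraphs}
\author{Claude}
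\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph of uncountable chromatic number has an orientation of infinite dichromatic number. This settles in ZFC the first infinite case of a problem of Erd\H{o}s and Neumann-Lara. More generally, every digraph of uncountable dichromatic number contains, for each $g$, a subdigraph of infinite dichromatic number with no directed cycle of length at most $g$. Whether this subdigraph can be chosen with uncountable dichromatic number is independent of ZFC for digraphs of size $\aleph_1$.
\end{abstract}

\section{Introduction}

We are interested in whether a structure that is hard to colour stays hard to colour when its short cycles are taken away. Here the structures are digraphs, and the difficulty of colouring is measured by a parameter due to Neumann-Lara \cite{NL}.

\begin{defn}
A set of vertices of a digraph $D$ is \textbf{acyclic} if it spans no directed cycle. The \textbf{dichromatic number} $\boldsymbol{\chi(D)}$ is the least number of acyclic sets that cover $V(D)$.
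\end{defn}

Ellis, Jo\'o and Soukup \cite{EJS} showed that the dichromatic number of any digraph can be brought down to two by reversing directed cycles. Much less is known about making it large by choosing the directions of the edges.

\begin{conj}[Erd\H{o}s and Neumann-Lara \cite{Erd}]\label{ENL}
For every $k\in\mathbb N$ there is an $f(k)\in\mathbb N$ such that each graph of chromatic number at least $f(k)$ has an orientation of dichromatic number at least $k$.
\end{conj}

Mohar and Wu \cite{MW} proved the version in which the fractional chromatic number is assumed to be large. The existence of $f(3)$ is listed as open in \cite{EJS}, and so is the corresponding problem for infinite cardinals. The closest earlier result on the latter is the following.

\begin{thm}[Soukup \cite{Sou}]\label{Soukup}
Under $\diamondsuit^+$, every graph whose size and chromatic number are $\aleph_1$ has an orientation of uncountable dichromatic number. It is also consistent with ZFC that some graph of size and chromatic number $\aleph_1$ has no such orientation.
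\end{thm}

In ZFC, Soukup found orientations of uncountable dichromatic number for particular graphs, among them complete graphs and shift graphs. As far as we know, it was not known whether an arbitrary uncountably chromatic graph has an orientation of dichromatic number at least three. No fixed finite subgraph can be responsible for this, since such graphs may omit all short odd cycles \cite{EH}. The theorem of Mohar and Wu does not apply either, since the finite subgraphs of a shift graph have fractional chromatic number at most four.

Conjecture \ref{ENL} is one case of a wider question. Replace each edge of a graph by a directed cycle of length two. The conjecture then says that all these $2$-cycles can be broken by deleting edges while the dichromatic number stays large. One may ask the same for any digraph and for all cycles up to a given length. This is a directed form of the conjecture of Erd\H{o}s and Hajnal that graphs of large chromatic number have subgraphs of large girth and large chromatic number. The undirected conjecture was refuted in 2026 (see \cite{NW}), while its weakening to odd girth was proved by Steiner \cite{St}. On the directed side, there are digraphs without short cycles whose dichromatic number is arbitrarily large, both finite (Bokal et al.\ \cite{Bok}) and uncountable (Jo\'o \cite{Joo}). Recently such digraphs were found inside tournaments.

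\begin{thm}[Charbit and Coulomb \cite{CC}]
For all $k$ and $g$, every tournament of sufficiently large dichromatic number has a subdigraph of digirth at least $g$ and dichromatic number at least $k$.
\end{thm}

Our first main result gives this conclusion for all digraphs of uncountable dichromatic number.

\begin{thm}\label{main}
Let $D$ be a digraph of uncountable dichromatic number and let $g<\omega$. Then $D$ has a subdigraph of digirth greater than $g$ whose dichromatic number is infinite.
\end{thm}

\begin{cor}\label{orient}
Every graph of uncountable chromatic number has an orientation of infinite dichromatic number.
\end{cor}

Thus, if $f$ is allowed to take cardinal values, then $f(\aleph_0)$ exists and is at most $\aleph_1$. By Theorem \ref{Soukup}, the word ``infinite'' cannot be improved to ``uncountable'' in ZFC. Our second main result shows that the improvement is consistent when the size and the dichromatic number are the same successor cardinal.

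\begin{thm}\label{diamond}
Let $\kappa$ be an infinite cardinal such that $2^{<\kappa}=\kappa$ and $\diamondsuit^*_{\kappa^+}$ holds. Let $D$ be a digraph on $\kappa^+$ vertices and let $g<\omega$. Then $D$ has a spanning subdigraph $D'$ of digirth greater than $g$ such that $\chi(D'[W])=\kappa^+$ for every $W\subseteq V(D)$ with $\chi(D[W])=\kappa^+$.
\end{thm}

If $V=L$, then the hypotheses hold for every infinite $\kappa$ (see \cite{Dev}).

\begin{cor}\label{indep}
For each $g\geq 2$, the following statement is independent of ZFC: every digraph whose size and dichromatic number are $\aleph_1$ has a subdigraph of digirth greater than $g$ with uncountable dichromatic number.
\end{cor}

We also determine which finite patterns can be forced into a colour class by orienting an uncountably chromatic graph (Theorem \ref{ramsey}). Uncountability is used in an essential way throughout, and we do not decide Conjecture \ref{ENL} itself for any $k\geq3$.

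Both main theorems rest on one lemma. The vertices receive labels from an auxiliary digraph of large digirth, and edges are kept according to the labels of their ends. The lemma chooses the label of a vertex from a colouring and an ordering of the earlier vertices. In Theorem \ref{diamond} these data are guessed by $\diamondsuit^*$, in the spirit of \cite{Sou}. In Theorem \ref{main} no guess is needed, because the digraph contains a finite tree of copies in which every choice of labels occurs. The auxiliary digraphs are lexicographic powers of a directed cycle, as in \cite{Joo}. Reading a tree of copies as an on-line colouring game is a familiar idea from the study of Burling graphs (see \cite{KW}).

Section 2 fixes the notation. Sections 3 to 5 contain the tools, and the main results are derived in Section 6. Section 7 treats monochromatic patterns, and Section 8 lists two open problems. The facts we need on elementary submodels are collected in the appendix.

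\section{Notation}

\subsection*{Graphs and digraphs}

A \textbf{digraph} $D$ consists of a vertex set $\boldsymbol{V(D)}$ and a set $\boldsymbol{E(D)}$ of ordered pairs $uv$ of distinct vertices. We allow both $uv$ and $vu$ to be edges, in which case they form a cycle of length two. Parallel edges in the same direction have no effect on our statements and are omitted. Cycles in digraphs are directed. The \textbf{digirth} is the length of a shortest cycle, and it is infinite if there is none. Subdigraphs need not be induced, and $\boldsymbol{D[W]}$ is the subdigraph induced by $W$. An \textbf{embedding} is an injective map on the vertices that sends edges to edges.

For an undirected graph $G$, the digraph $\boldsymbol{\overleftrightarrow{G}}$ has the edges $uv$ and $vu$ for each edge $\{u,v\}$ of $G$. Its acyclic sets are the independent sets of $G$, so its dichromatic number is the chromatic number of $G$.

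A \textbf{$\boldsymbol\kappa$-witness} for $D$ is a pair $(c,\prec)$, where $c:V(D)\to\kappa$ and $\prec$ is a linear order of $V(D)$, such that $u\prec v$ for every edge $uv$ with $c(u)=c(v)$.

\begin{obs}\label{witness}
A digraph $D$ has a $\kappa$-witness if and only if $\chi(D)\leq\kappa$. Indeed, a witness leaves no room for a monochromatic cycle. Conversely, if the colour classes are acyclic, then reachability along monochromatic paths is a partial order, and any linear extension of it will do.
\end{obs}

We also use the standard compactness theorem (see \cite{Sou}): if $n<\omega$ and every finite subdigraph of $D$ has dichromatic number at most $n$, then $\chi(D)\leq n$.

\subsection*{Set theory}

Each ordinal is the set of the smaller ordinals. We write $\boldsymbol{s\res\xi}$ for the restriction of a sequence $s$ to $\xi$. The principle $\boldsymbol{\diamondsuit^*_{\kappa^+}}$ says that there are families $\mathcal A_\delta$ of at most $\kappa$ subsets of $\delta$, for $\delta<\kappa^+$, such that for every $A\subseteq\kappa^+$ the set $\{\delta:A\cap\delta\in\mathcal A_\delta\}$ contains a club.

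\subsection*{Blow-ups along trees}

A \textbf{layered digraph} is a finite digraph $H$ together with an ordered partition of $V(H)$ into acyclic sets $B_1,\dots,B_m$, its \textbf{blocks}. Given non-empty finite sets $J_1,\dots,J_m$, the \textbf{nodes} are the sequences $\sigma=(\sigma_1,\dots,\sigma_i)$ with $1\leq i\leq m$ and $\sigma_j\in J_j$ for $j\leq i$. The corresponding \textbf{blow-up} of $H$ is the following digraph.
\begin{itemize}
\item Its vertices are the pairs $(\sigma,v)$, where $\sigma$ is a node of length $i$ and $v\in B_i$.
\item There is an edge from $(\sigma,u)$ to $(\tau,v)$ if $uv\in E(H)$ and one of $\sigma,\tau$ is an initial segment of the other.
\end{itemize}
Such an edge is \textbf{inner} if $\sigma=\tau$ and \textbf{outer} otherwise. The inner edges contain no cycle, because the blocks are acyclic.

A \textbf{branch} is a node $\sigma$ of length $m$. When a branch is fixed, we write $\boldsymbol{\hat v}$ for $((\sigma_1,\dots,\sigma_i),v)$, where $v\in B_i$. The vertices $\hat v$ span a copy of $H$. Note that $\hat v$ is determined as soon as $\sigma_1,\dots,\sigma_i$ are chosen.

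\section{The auxiliary digraphs}

Increasing $g$ only strengthens our theorems, so we fix $g\geq2$ from now on. Let $\boldsymbol\Gamma$ be the digraph on $\mathbb Z_{g+1}\times\mathbb Z_{g+1}$ that has an edge from $(a,b)$ to $(a',b')$ if either $a'=a+1$, or $a'=a$ and $b'=b+1$.

\begin{prop}\label{gamma}
The digirth of $\Gamma$ is greater than $g$, and $\chi(\Gamma)\geq3$.
\end{prop}
\begin{proof}
Along a cycle, either the first coordinate goes around $\mathbb Z_{g+1}$, or it is constant and the second coordinate does. So the cycle has at least $g+1$ edges.

Suppose that $V(\Gamma)$ is partitioned into two acyclic sets. For each $a$, the set $\{a\}\times\mathbb Z_{g+1}$ spans a cycle, so it contains a vertex of the first part. One such vertex for each $a$ gives a cycle in the first part, a contradiction.
\end{proof}

For an ordinal $\mu$, the vertices of the \textbf{lexicographic power} $\boldsymbol{\Gamma^\mu}$ are the sequences $s:\mu\to V(\Gamma)$. For distinct $s$ and $t$, the pair $st$ is an edge if $s(\xi)t(\xi)\in E(\Gamma)$ for the least $\xi$ with $s(\xi)\neq t(\xi)$.

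\begin{prop}\label{power}
Every closed walk in $\Gamma^\mu$ with at least one edge has more than $g$ edges.
\end{prop}
\begin{proof}
Let $\xi$ be the least coordinate on which the vertices of the walk do not all agree. Along each edge of the walk, this coordinate either stays the same or moves along an edge of $\Gamma$, and it moves at least once. The moves form a closed walk in $\Gamma$, which contains a cycle. By Proposition \ref{gamma} there are more than $g$ of them.
\end{proof}

\section{Blow-ups and elementary submodels}

The next lemma is the only place in the proof of Theorem \ref{main} where countably infinite dichromatic number would not suffice.

\begin{lem}\label{blowup}
Let $D$ be a digraph of uncountable dichromatic number and let $n<\omega$. Then there is a layered digraph $H$ with $\chi(H)>n$ such that every blow-up of $H$ embeds into $D$. Moreover, $H$ is isomorphic to an induced subdigraph of $D$.
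\end{lem}
\begin{proof}
By passing to an induced subdigraph of least possible size, we may assume that every set of fewer than $\lambda:=|V(D)|$ vertices induces a digraph of countable dichromatic number. Clearly $\lambda$ is uncountable. Take a chain $\langle M_\alpha:\alpha<\lambda\rangle$ of elementary submodels as in Fact \ref{chain}. The \emph{layers}
\[V_\alpha:=V(D)\cap(M_{\alpha+1}\setminus M_\alpha)\qquad(\alpha<\lambda)\]
partition $V(D)\setminus M_0$, and each of them has size less than $\lambda$. So we can colour $V(D)\setminus M_0$ with countably many colours in such a way that every colour class meets every layer in an acyclic set. Since $M_0$ is countable, some colour class $W$ has $\chi(D[W])>\aleph_0$. By compactness there is a finite $U\subseteq W$ with $\chi(D[U])>n$.

Let $\alpha_1<\dots<\alpha_m$ be the indices of the layers that meet $U$. Let $H$ be a copy of $D[U]$ whose vertices are natural numbers, and let $\iota:H\to D[U]$ be an isomorphism. The sets $B_i:=\iota^{-1}(V_{\alpha_i})$ are acyclic, and we take them as the blocks. Put $H_i:=H[B_1\cup\dots\cup B_i]$, so that $H_0$ is empty.

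We define by downward recursion on $i$ when an embedding $p$ of $H_i$ into $D$ is \emph{extendable}. For $i=m$, every embedding is extendable. For $i<m$, the embedding $p$ is extendable if for every finite $F\subseteq V(D)$ there is an extendable embedding $p'\supseteq p$ of $H_{i+1}$ with $p'[B_{i+1}]\cap F=\varnothing$.

\begin{claim}
For every $i\leq m$, the restriction $\iota_i$ of $\iota$ to $H_i$ is extendable.
\end{claim}
\begin{proof}
For $i=m$ this holds by definition. Let $i<m$, assume that $\iota_{i+1}$ is extendable, and put $M:=M_{\alpha_{i+1}}$. The range of $\iota_i$ lies in $M$, so $\iota_i\in M$ by Fact \ref{finite}. The digraphs $D$ and $H$ and the sequence of blocks are also in $M$, and extendability is definable from them.

Suppose that $\iota_i$ is not extendable. By elementarity, some finite set $F\in M$ witnesses this. Then $F\subseteq M$ by Fact \ref{finite}. But $\iota_{i+1}$ is an extendable extension of $\iota_i$ that maps $B_{i+1}$ outside $M$, a contradiction.
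\end{proof}

Now consider any blow-up of $H$. We go through its finitely many nodes in order of increasing length and assign to each node $\sigma$ of length $i$ an extendable embedding $p_\sigma$ of $H_i$. We require that $p_\sigma$ extends the embedding assigned to $(\sigma_1,\dots,\sigma_{i-1})$, and that $p_\sigma[B_i]$ avoids all vertices used before. For $i=1$ we extend the empty embedding $\iota_0$, which is extendable by the claim. The definition of extendability allows each of these choices.

The map $(\sigma,v)\mapsto p_\sigma(v)$ is injective. It sends edges to edges, because $p_\sigma\subseteq p_\tau$ whenever $\sigma$ is an initial segment of $\tau$.
\end{proof}

\section{The key lemma}

Suppose that the vertices of a digraph are labelled by vertices of $\Gamma^\mu$, and that we keep only the edges whose labels form an edge of $\Gamma^\mu$. This destroys all short cycles. The difficulty is that a witness for the remaining digraph need not respect the deleted edges. The following lemma chooses the label of a new vertex $v$ so that it does respect those deleted edges that join $v$ to earlier vertices with the same colour and a similar label. In the applications, $X$ is the set of earlier vertices, $I$ and $O$ are the in-neighbours and out-neighbours of $v$ in $X$, and the sets $X_\xi$ are the candidates for the earlier part of the colour class of $v$.

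\begin{lem}\label{key}
Let $\mu$ be an ordinal, let $\ell:X\to V(\Gamma^\mu)$, and let $I,O\subseteq X$. For each $\xi<\mu$, let $X_\xi$ be a subset of $X$ with a linear order $\prec_\xi$. Then there is an $s\in V(\Gamma^\mu)$ such that the following hold whenever $\xi<\mu$, $x\in X_\xi$ and $\ell(x)\res(\xi+1)=s\res(\xi+1)$.
\begin{enumerate}
\item[(i)] If $x\in I$, then there is a $y\in I\cap X_\xi$ with $x\prec_\xi y$ and $\ell(y)s\in E(\Gamma^\mu)$.
\item[(ii)] If $x\in O$, then there is a $y\in O\cap X_\xi$ with $y\prec_\xi x$ and $s\ell(y)\in E(\Gamma^\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
We define $s$ by recursion. Suppose that $s\res\xi$ is defined. Let
\[Y:=\{x\in X_\xi:\ell(x)\res\xi=s\res\xi\},\]
and write $d(x):=\ell(x)(\xi)$ for $x\in Y$.

Let $P$ consist of those $\gamma\in V(\Gamma)$ for which there is an $x_\gamma\in I\cap Y$ with $d(x_\gamma)=\gamma$ such that
\[y\prec_\xi x_\gamma\quad\text{for all }y\in I\cap Y\text{ with }d(y)\gamma\in E(\Gamma).\]
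If $\beta,\gamma\in P$ and $\beta\gamma\in E(\Gamma)$, then $x_\beta\prec_\xi x_\gamma$. Hence $P$ is acyclic.

Similarly, let $Q$ consist of those $\gamma\in V(\Gamma)$ for which there is a $z_\gamma\in O\cap Y$ with $d(z_\gamma)=\gamma$ such that
\[z_\gamma\prec_\xi y\quad\text{for all }y\in O\cap Y\text{ with }\gamma d(y)\in E(\Gamma).\]
If $\beta,\gamma\in Q$ and $\beta\gamma\in E(\Gamma)$, then $z_\beta\prec_\xi z_\gamma$. Hence $Q$ is acyclic as well. Since $\chi(\Gamma)\geq3$, we can choose $s(\xi)$ outside $P\cup Q$. This completes the recursion.

To check (i), let $x\in I\cap X_\xi$ with $\ell(x)\res(\xi+1)=s\res(\xi+1)$. In the notation of step $\xi$, we have $x\in I\cap Y$ and $d(x)=s(\xi)\notin P$. So there is a $y\in I\cap Y$ with $d(y)s(\xi)\in E(\Gamma)$ for which $y\prec_\xi x$ fails. As $\Gamma$ has no loops, $d(y)\neq d(x)$. Therefore $y\neq x$, and so $x\prec_\xi y$. The sequences $\ell(y)$ and $s$ first differ at $\xi$, so $\ell(y)s\in E(\Gamma^\mu)$. Property (ii) follows in the same way from $s(\xi)\notin Q$.
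\end{proof}

\section{Proof of the main results}

We begin with the finite statement behind Theorem \ref{main}.

\begin{prop}\label{finitecore}
Let $1\leq k<\omega$ and let $H$ be a layered digraph with $\chi(H)>k(g+1)^{2k}$. Then some blow-up of $H$ has a subdigraph of digirth greater than $g$ and dichromatic number greater than $k$.
\end{prop}
\begin{proof}
Let $\Lambda:=V(\Gamma^k)$, so that $|\Lambda|=(g+1)^{2k}$. Take the blow-up in which $J_i$ is the set of all functions from $B_i$ to $\Lambda$. For a node $\sigma$ of length $i$ and $v\in B_i$, give the vertex $(\sigma,v)$ the label $\ell(\sigma,v):=\sigma_i(v)$. Let $D'$ be the spanning subdigraph that consists of
\begin{itemize}
\item the inner edges $xy$ with $\ell(x)=\ell(y)$, and
\item the outer edges $xy$ with $\ell(x)\ell(y)\in E(\Gamma^k)$.
\end{itemize}
Every cycle of $D'$ has an outer edge, and the labels along its outer edges form a closed walk in $\Gamma^k$. By Proposition \ref{power}, the digirth of $D'$ is greater than $g$.

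Suppose for a contradiction that $D'$ has a $k$-witness $(c,\prec)$. We choose a branch $\sigma$ one term at a time. Assume that $\sigma_1,\dots,\sigma_{i-1}$ are chosen, and let
\[X:=\{\hat u:u\in B_1\cup\dots\cup B_{i-1}\}.\]
For $\xi<k$, let $X_\xi$ be the set of vertices of colour $\xi$ in $X$, ordered by $\prec$. For each $v\in B_i$, apply Lemma \ref{key} with $\mu=k$ and
\[I:=\{\hat u\in X:uv\in E(H)\},\qquad O:=\{\hat u\in X:vu\in E(H)\},\]
and let $\sigma_i(v)$ be the resulting sequence $s$. This defines $\sigma_i\in J_i$, and with it the vertices $\hat v$ for $v\in B_i$.

\begin{claim}
If $uv\in E(H)$, $c(\hat u)=c(\hat v)$ and $\ell(\hat u)=\ell(\hat v)$, then $\hat u\prec\hat v$.
\end{claim}
\begin{proof}
If $u$ and $v$ are in the same block, then $\hat u\hat v$ is a monochromatic edge of $D'$ and we are done. Otherwise, let $\xi$ be the common colour of $\hat u$ and $\hat v$.

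Assume that the block of $u$ precedes the block of $v$. Apply property (i) of the label of $\hat v$ to $x=\hat u$. It gives an in-neighbour $w$ of $v$ in an earlier block such that $c(\hat w)=\xi$, $\hat u\prec\hat w$ and $\ell(\hat w)\ell(\hat v)\in E(\Gamma^k)$. Then $\hat w\hat v$ is a monochromatic edge of $D'$, so $\hat u\prec\hat w\prec\hat v$.

Assume that the block of $v$ precedes the block of $u$. Apply property (ii) of the label of $\hat u$ to $x=\hat v$. It gives an out-neighbour $w$ of $u$ in an earlier block such that $c(\hat w)=\xi$, $\hat w\prec\hat v$ and $\ell(\hat u)\ell(\hat w)\in E(\Gamma^k)$. Then $\hat u\hat w$ is a monochromatic edge of $D'$, so $\hat u\prec\hat w\prec\hat v$.
\end{proof}

By the claim, the colouring $v\mapsto(c(\hat v),\ell(\hat v))$ of $H$ has no monochromatic cycle. Thus $\chi(H)\leq k|\Lambda|$, contrary to our assumption.
\end{proof}

We restate the main theorems before proving them.

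\begin{thmA}
Let $D$ be a digraph of uncountable dichromatic number and let $g<\omega$. Then $D$ has a subdigraph of digirth greater than $g$ whose dichromatic number is infinite.
\end{thmA}
\begin{proof}
For each $k\geq1$, Lemma \ref{blowup} and Proposition \ref{finitecore} give a finite subdigraph $D_k$ of $D$ with digirth greater than $g$ and $\chi(D_k)>k$. Deleting finitely many vertices leaves the dichromatic number of $D$ uncountable, so we can choose the $D_k$ pairwise vertex-disjoint. Their union is as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orient}]
Apply Theorem \ref{main} to $\overleftrightarrow G$ with $g=2$. The resulting subdigraph contains at most one direction of each edge of $G$. Orient the remaining edges of $G$ arbitrarily.
\end{proof}

\begin{thmB}
Let $\kappa$ be an infinite cardinal such that $2^{<\kappa}=\kappa$ and $\diamondsuit^*_{\kappa^+}$ holds. Let $D$ be a digraph on $\kappa^+$ vertices and let $g<\omega$. Then $D$ has a spanning subdigraph $D'$ of digirth greater than $g$ such that $\chi(D'[W])=\kappa^+$ for every $W\subseteq V(D)$ with $\chi(D[W])=\kappa^+$.
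\end{thmB}
\begin{proof}
We may assume that $V(D)=\kappa^+$. An \emph{ordered colouring below $\delta$} is a pair $(c,\prec)$, where $c$ maps a subset of $\delta$ to $\kappa$ and $\prec$ is a linear order of that subset. Such a pair can be coded by a subset of $2\times\kappa^+\times\kappa^+$. Any bijection between this set and $\kappa^+$ maps $2\times\delta\times\delta$ onto $\delta$ for club many $\delta$. Therefore $\diamondsuit^*_{\kappa^+}$ gives non-empty families $\mathcal G_\delta$, for $\delta<\kappa^+$, of at most $\kappa$ ordered colourings below $\delta$ with the following property. For every ordered colouring below $\kappa^+$ there is a club $C$ with $0\in C$ such that, for all $\delta\in C$, its restriction to $\delta$ belongs to $\mathcal G_\delta$.

We define labels $\ell(\alpha)\in V(\Gamma^\kappa)$ by recursion on $\alpha<\kappa^+$. Consider all the sets $c^{-1}(j)$, ordered by $\prec$, where $j<\kappa$ and $(c,\prec)\in\mathcal G_\delta$ for some $\delta\leq\alpha$. These are at most $\kappa$ linearly ordered subsets of $\alpha$. List them, possibly with repetitions, as $(X^\alpha_\xi,\prec^\alpha_\xi)$ for $\xi<\kappa$. Apply Lemma \ref{key} to this list with $\mu=\kappa$, $X=\alpha$ and
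\[I:=\{\beta<\alpha:\beta\alpha\in E(D)\},\qquad O:=\{\beta<\alpha:\alpha\beta\in E(D)\},\]
and let $\ell(\alpha)$ be the resulting sequence. Let $D'$ consist of the edges $uv$ of $D$ with $\ell(u)\ell(v)\in E(\Gamma^\kappa)$. By Proposition \ref{power}, its digirth is greater than $g$.

Let $W\subseteq\kappa^+$ and suppose that $D'[W]$ has a $\kappa$-witness $(c,\prec)$. We have to show that $\chi(D[W])\leq\kappa$. Let $C$ be a club for $(c,\prec)$ as above, and put $\delta(\alpha):=\max(C\cap(\alpha+1))$. Each value of $\delta(\alpha)$ is taken by at most $\kappa$ ordinals $\alpha$. So there is an $e:\kappa^+\to\kappa$ that is injective on each set $\{\alpha:\delta(\alpha)=\delta\}$. By the choice of $C$, for each $\alpha\in W$ we can fix a $\xi(\alpha)<\kappa$ such that
\[X^\alpha_{\xi(\alpha)}=\{\beta\in W\cap\delta(\alpha):c(\beta)=c(\alpha)\}\]
and $\prec^\alpha_{\xi(\alpha)}$ is the restriction of $\prec$ to this set. Define
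\[c^*(\alpha):=\bigl(c(\alpha),\ e(\alpha),\ \ell(\alpha)\res(\xi(\alpha)+1)\bigr)\qquad(\alpha\in W).\]
Since $\Gamma$ is finite and $2^{<\kappa}=\kappa$, this colouring takes at most $\kappa$ values.

Let $\beta<\alpha$ be elements of $W$ with $c^*(\beta)=c^*(\alpha)$, and write $\xi:=\xi(\alpha)$. From $e(\beta)=e(\alpha)$ we get $\delta(\beta)\neq\delta(\alpha)$, and hence $\beta<\delta(\alpha)$. Thus $\beta\in X^\alpha_\xi$. We also have $\ell(\beta)\res(\xi+1)=\ell(\alpha)\res(\xi+1)$, so Lemma \ref{key} applies to $x=\beta$.
\begin{itemize}
\item If $\beta\alpha\in E(D)$, then by (i) there is a $y\in X^\alpha_\xi$ with $\beta\prec y$ and $y\alpha\in E(D')$. As $c(y)=c(\alpha)$, we get $\beta\prec y\prec\alpha$.
\item If $\alpha\beta\in E(D)$, then by (ii) there is a $y\in X^\alpha_\xi$ with $y\prec\beta$ and $\alpha y\in E(D')$. As $c(y)=c(\alpha)$, we get $\alpha\prec y\prec\beta$.
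\end{itemize}
So every $c^*$-monochromatic edge of $D[W]$ is increasing in $\prec$, and therefore $\chi(D[W])\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
If $V=L$, then the statement holds by Theorem \ref{diamond} with $\kappa=\aleph_0$. For the other direction, let $G$ be the graph from the second part of Theorem \ref{Soukup}. Every subdigraph of $\overleftrightarrow G$ of digirth greater than two is contained in an orientation of $G$, so its dichromatic number is countable.
\end{proof}

\section{On monochromatic subdigraphs}

Corollary \ref{orient} gives a monochromatic cycle in every colouring with finitely many colours, but it does not say which cycle. Lemma \ref{blowup} allows us to prescribe it. For instance, we can ask for a cycle of length four.

\begin{thm}\label{ramsey}
Every graph $G$ of uncountable chromatic number has an orientation in which, for every orientation $F$ of a finite bipartite graph, each vertex colouring with finitely many colours contains a monochromatic copy of $F$.
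\end{thm}

The word ``bipartite'' cannot be dropped, because for each odd cycle there is an uncountably chromatic graph that does not contain it \cite{EH}.

\begin{proof}
Fix $F$ and a number $k\geq1$ of colours. It is enough to find a finite subgraph of $G$ with an orientation that works for this pair. Indeed, there are only countably many pairs up to isomorphism, and the subgraphs can be chosen pairwise vertex-disjoint. We may assume that both sides of $F$ have $t\geq1$ vertices.

Apply Lemma \ref{blowup} to $\overleftrightarrow G$ with $n=kt$. We can regard the resulting $H$ and its blow-ups as undirected graphs. Then the blocks are independent, and $H$ has chromatic number greater than $kt$. Let $J_i$ consist of the pairs $(\pi,r)$, where $\pi$ is an orientation of the edges of $H$ between $B_i$ and the earlier blocks, and $r<kt|B_i|$. For each node $\sigma$ whose last term is $(\pi,r)\in J_i$, orient the edges of the blow-up between $\sigma$ and its proper initial segments according to $\pi$.

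Suppose that $c$ is a $k$-colouring of this oriented blow-up with no monochromatic copy of $F$. We choose a branch one term at a time. Assume that $\sigma_1,\dots,\sigma_{i-1}$ are chosen, and call the nodes of length $i$ that extend them the \emph{children}. A colour $a$ is \emph{heavy} for $v\in B_i$ if $v$ has at least $t$ neighbours $u$ in earlier blocks with $c(\hat u)=a$. In that case we fix a set $N_{v,a}$ of exactly $t$ such neighbours.

For each heavy pair $(v,a)$, some orientation $\pi_{v,a}$ of the edges between $v$ and $N_{v,a}$ is used by fewer than $t$ of the children $\tau$ with $c(\tau,v)=a$. Otherwise we could embed $F$ in colour $a$. One side would go to $\{\hat u:u\in N_{v,a}\}$, and the other side to $t$ distinct vertices $(\tau,v)$ whose edges have the required directions.

The orientations $\pi_{v,a}$ concern disjoint sets of edges, so they have a common extension $\pi$. There are $kt|B_i|$ children whose last term has the form $(\pi,r)$. At most $k(t-1)|B_i|$ of them give some $v\in B_i$ a colour that is heavy for $v$. We choose $\sigma_i$ so that the resulting child is not one of these.

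On the resulting branch, each vertex has fewer than $t$ neighbours of its own colour in earlier blocks. So each colour class of this copy of $H$ can be properly coloured with $t$ colours, greedily along the blocks. This gives a proper colouring of $H$ with $kt$ colours, a contradiction.
\end{proof}

\section{Open problems}

The digraphs built in Proposition \ref{finitecore} have no short directed cycles. Their underlying graphs may still have many cycles of length four, because different branches can use the same pair of earlier vertices. We do not know whether this can be avoided. A positive answer to the next question would mean that the conjecture of Erd\H{o}s and Hajnal survives for uncountably chromatic graphs.

\begin{ques}
Does every graph of uncountable chromatic number have, for each $g$, a subgraph of girth greater than $g$ with infinite chromatic number?
\end{ques}

The negative half of Corollary \ref{indep} uses a specially constructed graph. For tournaments, the stronger conclusion may need no extra axiom.

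\begin{ques}
Is it provable in ZFC that every tournament of uncountable dichromatic number has, for each $g$, a subdigraph of digirth greater than $g$ with uncountable dichromatic number?
\end{ques}

\section{Appendix on elementary submodels}

Given a digraph $D$, fix a regular cardinal $\theta$ so large that $D$ and the power set of its vertex set belong to $H(\theta)$, the family of sets of hereditary cardinality less than $\theta$. An \textbf{elementary submodel} is a set $M\subseteq H(\theta)$ such that $(M,\in)$ and $(H(\theta),\in)$ satisfy the same first-order formulas with parameters from $M$. In particular, if such a formula has a solution in $H(\theta)$, then it has one in $M$. For an introduction to the method, see \cite{LS}. We use two standard facts.

\begin{fact}\label{chain}
If $\lambda:=|V(D)|$ is uncountable, then there is an increasing sequence $\langle M_\alpha:\alpha<\lambda\rangle$ of elementary submodels such that
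\begin{itemize}
\item $D\in M_0$ and $|M_\alpha|\leq|\alpha|+\aleph_0$ for all $\alpha<\lambda$,
\item $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ for limit ordinals $\alpha$,
\item $V(D)\subseteq\bigcup_{\alpha<\lambda}M_\alpha$.
\end{itemize}
\end{fact}

To obtain such a sequence, enumerate $V(D)$ in type $\lambda$ and use the L\"owenheim--Skolem theorem to put the $\alpha$th vertex into $M_{\alpha+1}$. The cardinal $\lambda$ need not be regular.

\begin{fact}\label{finite}
If $M$ is an elementary submodel, then $\omega\subseteq M$, and a finite set is an element of $M$ if and only if it is a subset of $M$. Consequently, every function from a finite subset of $\omega$ into $M$ belongs to $M$.
\end{fact}

\begin{thebibliography}{99}

\bibitem{Bok} D. Bokal, G. Fijav\v{z}, M. Juvan, P. M. Kayll and B. Mohar, \emph{The circular chromatic number of a digraph}, J. Graph Theory \textbf{46} (2004), 227--240.

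\bibitem{CC} P. Charbit and S. Coulomb, \emph{Digraphs of large girth and dichromatic number in tournaments with large dichromatic number}, arXiv:2609.21895 (2026).

\bibitem{Dev} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{EJS} P. Ellis, A. Jo\'o and D. T. Soukup, \emph{Reducing the dichromatic number via cycle reversions in infinite digraphs}, arXiv:1909.00873 (2019).

\bibitem{Erd} P. Erd\H{o}s, \emph{Problems and results in number theory and graph theory}, Proceedings of the Ninth Manitoba Conference on Numerical Mathematics and Computing (1979), 3--21.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{Joo} A. Jo\'o, \emph{Uncountable dichromatic number without short directed cycles}, J. Graph Theory \textbf{94} (2020), 113--116.

\bibitem{KW} T. Krawczyk and B. Walczak, \emph{On-line approach to off-line coloring problems on graphs with geometric representations}, Combinatorica \textbf{37} (2017), 1139--1179.

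\bibitem{MW} B. Mohar and H. Wu, \emph{Dichromatic number and fractional chromatic number}, Forum Math. Sigma \textbf{4} (2016), e32.

\bibitem{NL} V. Neumann-Lara, \emph{The dichromatic number of a digraph}, J. Combin. Theory Ser. B \textbf{33} (1982), 265--270.

\bibitem{NW} T. Nguyen and B. Walczak, \emph{On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs}, arXiv:2609.40192 (2026).

\bibitem{Sou} D. T. Soukup, \emph{Orientations of graphs with uncountable chromatic number}, J. Graph Theory \textbf{88} (2018), 606--630.

\bibitem{LS} L. Soukup, \emph{Elementary submodels in infinite combinatorics}, Discrete Math. \textbf{311} (2011), 1585--1598.

\bibitem{St} R. Steiner, \emph{Locally bipartite subgraphs via multicolor Ramsey numbers}, arXiv:2608.02522 (2026).

\end{thebibliography}

\end{document}
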